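\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\idd}{i\partial\bar\partial}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Analytic Bertini theorem via H\"ormander's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xia's analytic Bertini theorem, in which H\"ormander's estimate on the ambient manifold replaces the theory of singular metrics on direct images.
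\end{abstract}

\maketitle

\section{Introduction}

Consider a quasi-plurisubharmonic (quasi-psh) function $\varphi$ on a connected complex projective manifold $X$ of dimension $n\geq 1$, and a base-point free linear system $\Lambda$ on $X$. One would like to know for which smooth $H\in\Lambda$ the multiplier ideal sheaves satisfy
\begin{equation}\label{eq:res}
\I(\varphi|_H)=\I(\varphi)|_H\,.
\end{equation}
The Ohsawa--Takegoshi theorem gives the inclusion $\subseteq$ for every smooth $H$, so the question concerns the other inclusion. Fujino and Matsumura \cite{FM21} obtained \eqref{eq:res} for a dense set of $H$, and Meng and Zhou \cite{MZ21} for almost every $H$. Boucksom asked whether the exceptional set is pluripolar \cite[Question~1.2]{Fuj23}, and Xia proved that it is.

\begin{theorem}[Xia \cite{Xia22}]\label{thm:main}
Outside a pluripolar subset of $\Lambda$, every member $H$ is smooth and satisfies \eqref{eq:res}.
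\end{theorem}

The proof in \cite{Xia22} takes place on the universal family of members of $\Lambda$. It identifies the fibres of a direct image sheaf using a Koll\'ar-type torsion-freeness theorem and base change. It then applies the positivity of the singular Hodge metric on this sheaf \cite{PT18,HPS18} and of its determinant \cite{Rau15}, for infinitely many twists. The account in \cite[Section~8.5]{Xia26b} follows the same plan. Xia has since proved a stronger, local theorem \cite{Xia26a}, by a longer argument involving jets, fibrewise Bergman kernels and plurifine potential theory.

This note gives a simpler proof of Theorem~\ref{thm:main}. We use neither the universal family nor direct image sheaves. Instead, we fix one finite-dimensional space of sections on $X$ and integrate over $X$ against a smooth kernel concentrated near $H$. The resulting Gram matrix is finite, positive definite and smooth in the parameters, so its determinant can simply be differentiated. A decreasing limit then produces an explicit psh function with poles at the exceptional members. The only $L^2$ result needed for the inclusion $\supseteq$ is H\"ormander's estimate, and only elementary properties of psh functions are used.

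Several ideas are borrowed. Detecting the exceptional set by a determinant of $L^2$ norms is Xia's idea \cite{Xia22}, and monotone limits of Gram determinants on a fixed space also occur in the proof of \cite[Theorem~3.2]{Xia26a}. Lemma~\ref{lma:det} is the trace of Berndtsson's curvature computation for a product \cite[Section~3]{Ber09}, and we prove it in full by his method. Concentrating a weight along a submanifold, and deducing monotonicity from convexity, comes from Berndtsson and Lempert \cite{BL16}. Step~3 below is a version of the Fubini argument for the almost-everywhere statement, cf.\ \cite{MZ21} and \cite[Section~2.1]{Xia26a}. Our contribution is the normalized determinant \eqref{eq:u}, which lets these ideas work on $X$ itself.

\section{The analytic Bertini theorem}

We keep $X$ and $\varphi\not\equiv-\infty$ as above. The sheaf $\I(\varphi)$ consists of the holomorphic germs $f$ with $|f|^2e^{-\varphi}$ locally integrable. It is coherent by Nadel's theorem \cite[Chapter~5]{Dem12}. We set $0\cdot\infty=0$, so the multiplier ideal of the constant $-\infty$ is zero. For a smooth hypersurface $H$, we write $\I(\varphi)|_H$ for the image of $\I(\varphi)$ in $\cO_H$. The Ohsawa--Takegoshi theorem (\cite{OT87}, see \cite[Chapter~14]{Dem12}) gives
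\begin{equation}\label{eq:OT}
\I(\varphi|_H)\subseteq \I(\varphi)|_H\,.
\end{equation}

Let $L$ be a holomorphic line bundle on $X$ with a smooth Hermitian metric. Its curvature form $\Theta_L$ is normalized so that a local weight $e^{-\rho}$ has curvature $\idd\rho$. For an $L$-valued $(n,0)$-form $s$ and a K\"ahler form $\eta$, the measure $|s|^2_\eta\dd V_\eta$ does not depend on $\eta$, and we denote it by $|s|^2$. We use H\"ormander's estimate in the following standard form.

\begin{theorem}[{\cite{Dem82}, \cite[Chapter~5]{Dem12}}]\label{thm:Hor}
Let $\eta$ be a K\"ahler form and $\phi$ a quasi-psh function on $X$ with $\Theta_L+\idd\phi\geq\eta$. Let $g$ be a $\dbar$-closed $L$-valued $(n,1)$-form such that $|g|_\eta^2e^{-\phi}$ is integrable. Then $g=\dbar v$ for an $L$-valued $(n,0)$-form $v$ satisfying
\[
\int_X|v|^2e^{-\phi}\leq\int_X|g|^2_\eta\, e^{-\phi}\dd V_\eta\,.
\]
\end{theorem}

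\begin{lemma}\label{lma:det}
Let $\omega$ be a K\"ahler form with $\Theta_L+\idd\varphi\geq\omega$, and put $V=H^0(X,K_X\otimes L\otimes\I(\varphi))$. Let $T\subseteq\CC^r$ be open, and let $\psi$ be a smooth real function on $T\times X$ with $\idd\psi\geq-\frac12\omega$. Denote by $G(t)$ the matrix of the Hermitian form
\[
s\longmapsto\int_X|s|^2e^{-\varphi-\psi(t,\cdot)}
\]
in a fixed basis of $V$. Then $-\log\det G$ is smooth and psh on $T$.
\end{lemma}

\begin{proof}
The measures $|s|^2e^{-\varphi}$ are finite and $\psi$ is smooth, so we may differentiate under the integral sign. It suffices to take $r=1$ and compute the Laplacian at a point $t_0$. Put $\phi=\varphi+\psi(t_0,\cdot)$ and $\chi=\partial_t\psi(t_0,\cdot)$. We work in the Hilbert space of $L$-valued $(n,0)$-forms that are $L^2$ with weight $e^{-\phi}$. A change of basis adds a constant to $\log\det G$, so we may assume that the basis $(s_j)$ is orthonormal in this space. At $t_0$ we then have
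\[
G=\mathrm{Id}\,,\qquad \partial_tG_{jk}=-\langle\chi s_j,s_k\rangle\,,\qquad
\partial_t\partial_{\bar t}G_{jj}=\|\chi s_j\|^2-\langle\psi_{t\bar t}s_j,s_j\rangle\,.
\]
By Pythagoras' theorem,
\begin{equation}\label{eq:lap}
\begin{split}
-\partial_t\partial_{\bar t}\log\det G&=\sum_{j,k}|\partial_tG_{jk}|^2-\sum_j\partial_t\partial_{\bar t}G_{jj}\\
&=\sum_j\Big(\langle\psi_{t\bar t}s_j,s_j\rangle-\dist(\chi s_j,V)^2\Big)\,.
\end{split}
\end{equation}

The form $\eta=\omega+\idd\psi(t_0,\cdot)$ on $X$ is K\"ahler, and $\Theta_L+\idd\phi\geq\eta$. In coordinates $z$ that are $\eta$-orthonormal at a given point, the semipositive form $\omega+\idd\psi$ on $T\times X$ has matrix
$\left(\begin{smallmatrix}\psi_{t\bar t}&\psi_{t\bar z}\\ \psi_{z\bar t}&\mathrm{Id}\end{smallmatrix}\right)$.
Its determinant is non-negative, that is, $|\dbar\chi|^2_\eta\leq\psi_{t\bar t}$. Solve $\dbar v_j=\dbar\chi\wedge s_j$ by Theorem~\ref{thm:Hor}. Then $\chi s_j-v_j$ is holomorphic and of finite norm, so it lies in $V$. Hence
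\[
\dist(\chi s_j,V)^2\leq\|v_j\|^2\leq\int_X|\dbar\chi|^2_\eta\,|s_j|^2e^{-\phi}\leq\langle\psi_{t\bar t}s_j,s_j\rangle\,,
\]
and \eqref{eq:lap} is non-negative.
\end{proof}

Theorem~\ref{thm:main} follows by applying the next statement to the morphism defined by $\Lambda$.

\begin{theorem}\label{thm:Bert}
Let $p:X\rightarrow\PP^N$ be a morphism. There is a quasi-psh function $\not\equiv-\infty$ on $|\cO_{\PP^N}(1)|$ with the following property: if it is finite at a hyperplane, then the scheme-theoretic inverse image $H$ of that hyperplane is a smooth, possibly empty, hypersurface satisfying \eqref{eq:res}.
\end{theorem}

Here is the idea. We weight the $L^2$ norm on $V$ by a kernel of width $\eps$ around $H$. After a normalization, the eigenvalues of this norm stay away from $0$ as $\eps\to0$ (Step~1). They therefore stay bounded exactly when their product does, and in that case every section in $V$ is square integrable on $H$ with weight $e^{-\varphi}$. The product increases to $e^{-u}$ for a psh function $u$ (Steps~2 and~3), so only the poles of $u$ have to be excluded.

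\begin{proof}
Let $E=H^0(\PP^N,\cO(1))=\CC^{N+1}$. We regard $\sigma\in E$ as a section of $M=p^*\cO(1)$, with zero scheme $H_\sigma\subseteq X$. Give $M$ the Fubini--Study metric: if $\xi$ is a local holomorphic lift of $p$ to $\CC^{N+1}\setminus\{0\}$, then $|\sigma|=|\sigma(\xi)|/|\xi|$ and $\Theta_M=\idd\log|\xi|^2$.

Fix a K\"ahler form $\omega\geq3\Theta_M$. Take for $L$ a power of a positive line bundle, so high that $\Theta_L+\idd\varphi\geq\omega$ and that $K_X\otimes L\otimes\I(\varphi)$ is globally generated. Put
\begin{align*}
V&=H^0(X,K_X\otimes L\otimes\I(\varphi))\,,& d&=\dim V\,,\\
W&=H^0(X,K_X\otimes L\otimes M^{-1}\otimes\I(\varphi))\,,& q&=\dim W\,,
\end{align*}
and equip $V$ with the Hermitian norm $\|s\|^2=\int_X|s|^2e^{-\varphi}$.

For general $\sigma$, the scheme $H_\sigma$ is a smooth hypersurface \cite[Corollary~III.10.9]{Har}. As there are no base points, a general $H_\sigma$ also contains none of the finitely many associated subvarieties of $\cO_X/\I(\varphi)$. Choose a homogeneous polynomial $P\neq0$ on $E$ such that both properties hold on $\Omega=\{P\neq0\}$. Each $\sigma\in\Omega$ is then a non-zero-divisor on $\cO_X/\I(\varphi)$, so
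\begin{equation}\label{eq:ker}
\{s\in V: s\text{ vanishes at every point of }H_\sigma\}=\sigma W\,.
\end{equation}
This subspace has dimension $q$.

For $\sigma\in E$ and $\eps>0$, define a positive definite Hermitian form on $V$ by
\[
Q_{\sigma,\eps}(s)=\int_X\frac{\eps}{(|\sigma|^2+\eps^2)^{3/2}}\,|s|^2e^{-\varphi}\,.
\]
Let $\lambda_1\leq\dots\leq\lambda_d$ be its eigenvalues with respect to $\|\cdot\|$. Set $\mu_j=\lambda_j/\eps$ for $j\leq q$ and $\mu_j=\lambda_j$ for $j>q$, and put
\begin{equation}\label{eq:u}
u_\eps(\sigma)=q\log\eps-\log\det Q_{\sigma,\eps}=-\log(\mu_1\cdots\mu_d)\,.
\end{equation}

\medskip\noindent\textbf{Step 1.}
\emph{For $\sigma\in\Omega$, we have $\liminf_{\eps\to0}\mu_j>0$ for every $j$.}

Near a point of $H_\sigma$, choose frames of the line bundles and coordinates $(z_1,z')$ in which $\sigma=z_1$. Let $B$ be a small ball in the variables $z'$ (a point if $n=1$), and write $\mathrm{d}m$ for Lebesgue measure. Suppose that $\eps_k\to0$ and $s_k\to s$ in $V$, and let $f_k$, $f$ be the local coefficients of $s_k$, $s$. On $\{|z_1|<\eps\}\times B$, the kernel defining $Q_{\sigma,\eps}$ is at least a positive constant times $\eps^{-2}$. Substituting $z_1=\eps_k\zeta$, we obtain for large $k$
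\[
Q_{\sigma,\eps_k}(s_k)\geq c\int_{\{|\zeta|<1\}\times B}\big(|f_k|^2e^{-\varphi}\big)(\eps_k\zeta,z')\dd m(\zeta,z')\,,
\]
with $c>0$ independent of $k$. Now $f_k\to f$ locally uniformly and $e^{-\varphi}$ is lower semicontinuous, so Fatou's lemma gives
\begin{equation}\label{eq:Fatou}
\liminf_{k\to\infty}Q_{\sigma,\eps_k}(s_k)\geq c\pi\int_B\big(|f|^2e^{-\varphi}\big)(0,z')\dd m(z')\,.
\end{equation}

For $j\leq q$ the claim is immediate, since $\lambda_j/\eps\geq(1+\max_X|\sigma|^2)^{-3/2}$ when $\eps\leq1$. If it fails for some $j>q$, then $\lambda_{q+1}\to0$ along a sequence $\eps_k\to0$. The span of the first $q+1$ eigenvectors of $Q_{\sigma,\eps_k}$ contains a unit vector $s_k$ orthogonal to $\sigma W$, and $Q_{\sigma,\eps_k}(s_k)\to0$. A subsequence of $(s_k)$ converges to a unit vector $s$ orthogonal to $\sigma W$. By \eqref{eq:Fatou}, $s$ vanishes on $H_\sigma$. This contradicts \eqref{eq:ker}.

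\medskip\noindent\textbf{Step 2.}
\emph{As $\eps\downarrow0$, the functions $u_\eps$ decrease to a function $u$ on $E$ that is psh or identically $-\infty$.}

For $(\sigma,\tau)\in E\times\CC$, put $\psi=\frac32\log(|\sigma|^2+|e^\tau|^2)$. This is a smooth function on $E\times\CC\times X$, and
\[
\psi+\tfrac32\log|\xi|^2=\tfrac32\log\big(|\sigma(\xi)|^2+|e^\tau\xi|^2\big)
\]
is psh in all variables. So $\idd\psi\geq-\frac32\Theta_M\geq-\frac12\omega$, and Lemma~\ref{lma:det} applies. With $\eps=|e^\tau|$ and $G$ computed in an orthonormal basis of $V$, it shows that
\[
u_\eps(\sigma)=(q-d)\operatorname{Re}\tau-\log\det G(\sigma,\tau)
\]
is smooth and psh in $(\sigma,\tau)$. In particular, it is psh in $\sigma$. Being independent of $\operatorname{Im}\tau$, it is also convex in $\log\eps$.

For $\sigma\in\Omega$, Step~1 shows that this convex function is bounded above as $\log\eps\to-\infty$. It is therefore non-decreasing. By continuity, the same monotonicity holds for all $\sigma\in E$. Thus $u$ is a decreasing limit of psh functions on $E$.

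\medskip\noindent\textbf{Step 3.}
\emph{The function $u$ is not identically $-\infty$.}

Let $\gamma$ be the standard Gaussian probability measure on $E$. Evaluation at a unit vector pushes $\gamma$ forward to $\pi^{-1}e^{-|\zeta|^2}\mathrm{d}m(\zeta)$ on $\CC$. Hence, at every point of $X$,
\begin{equation}\label{eq:avg}
\int_E\frac{\eps\dd\gamma(\sigma)}{(|\sigma|^2+\eps^2)^{3/2}}\leq\frac1\pi\int_\CC\frac{\eps\dd m(\zeta)}{(|\zeta|^2+\eps^2)^{3/2}}=2\,,
\qquad
\int_E\frac{\mathrm{d}\gamma(\sigma)}{|\sigma|}=\sqrt\pi\,.
\end{equation}
By Tonelli's theorem, the first estimate gives $\int_E\tr Q_{\sigma,\eps}\dd\gamma(\sigma)\leq2d$. Fatou's lemma then yields
\begin{equation}\label{eq:tr}
\liminf_{k\to\infty}\tr Q_{\sigma,1/k}<\infty
\end{equation}
for almost every $\sigma$. Similarly, applying the second formula in \eqref{eq:avg} to a basis of $W$, we find that almost every $\sigma$ satisfies
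\begin{equation}\label{eq:W}
\sup_{\eps>0}\ \eps^{-1}Q_{\sigma,\eps}(\sigma w)\leq\int_X\frac{|w|^2e^{-\varphi}}{|\sigma|}<\infty\qquad\text{for all }w\in W\,.
\end{equation}
Pick one $\sigma\in\Omega$ with both properties. Since $\dim\sigma W=q$, the min-max principle and \eqref{eq:W} bound $\mu_1,\dots,\mu_q$ from above, uniformly in $\eps$. By \eqref{eq:tr}, the remaining $\mu_j$ are bounded along a sequence $\eps\to0$. Hence $u(\sigma)>-\infty$.

\medskip\noindent\textbf{Step 4.}
\emph{Conclusion.}

Let $\sigma\in\Omega$ be any point with $u(\sigma)>-\infty$. By Step~2, $\mu_1\cdots\mu_d\leq e^{-u(\sigma)}$ for all $\eps$. By Step~1, each factor is bounded away from $0$ as $\eps\to0$, so each factor is also bounded above. Thus $Q_{\sigma,\eps}(s)$ stays bounded as $\eps\to0$, for every $s\in V$. Taking $s_k=s$ in \eqref{eq:Fatou}, we see that the local coefficients of $s$ restrict to sections of $\I(\varphi|_{H_\sigma})$. These coefficients generate $\I(\varphi)$ as $s$ runs through $V$, so
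\[
\I(\varphi)|_{H_\sigma}\subseteq\I(\varphi|_{H_\sigma})\,.
\]
Together with \eqref{eq:OT}, this proves \eqref{eq:res} for $H_\sigma$.

Finally, $Q_{a\sigma,|a|\eps}=|a|^{-2}Q_{\sigma,\eps}$ for $a\in\CC^*$, whence $u(a\sigma)=u(\sigma)+(q+2d)\log|a|$. Writing $\|\cdot\|_E$ for the Euclidean norm on $E$, we conclude that
\[
u(\sigma)+\log|P(\sigma)|-(q+2d+\deg P)\log\|\sigma\|_E
\]
descends to a quasi-psh function on $|\cO_{\PP^N}(1)|$ with the required property.
\end{proof}

\begin{remark}
For $\sigma\in\Omega$ we have locally $\I(\varphi)\cap(\sigma)=\sigma\I(\varphi)$, so the map $\I(\varphi)\otimes\cO_{H_\sigma}\rightarrow\cO_{H_\sigma}$ is injective. The theorem therefore also holds if $\I(\varphi)|_H$ is read as $\I(\varphi)\otimes\cO_H$.
\end{remark}

\begin{remark}
The exponent $3/2$ is chosen for the sake of \eqref{eq:avg}. It is larger than $1$, so the kernel has finite mass on $\CC$. It is smaller than $2$, so $|\zeta|^2/|\zeta|^3$ is locally integrable. The proof also needs $\dim V<\infty$, and it does not recover the local theorem of \cite{Xia26a}.
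\end{remark}

\begin{thebibliography}{Xia26b}

\bibitem[Ber09]{Ber09}
B.~Berndtsson, \emph{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. (2) \textbf{169} (2009), 531--560.

\bibitem[BL16]{BL16}
B.~Berndtsson and L.~Lempert, \emph{A proof of the Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan \textbf{68} (2016), 1461--1472.

\bibitem[Dem82]{Dem82}
J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem[Dem12]{Dem12}
J.-P.~Demailly, \emph{Analytic methods in algebraic geometry}, Surveys of Modern Mathematics 1, International Press, 2012.

\bibitem[Fuj23]{Fuj23}
O.~Fujino, \emph{Relative Bertini type theorem for multiplier ideal sheaves}, Osaka J. Math. \textbf{60} (2023), 207--226.

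\bibitem[FM21]{FM21}
O.~Fujino and S.~Matsumura, \emph{Injectivity theorem for pseudo-effective line bundles and its applications}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 849--884.

\bibitem[HPS18]{HPS18}
C.~Hacon, M.~Popa and C.~Schnell, \emph{Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u{a}un}, Contemp. Math. \textbf{712} (2018), 143--195.

\bibitem[Har77]{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[MZ21]{MZ21}
X.~Meng and X.~Zhou, \emph{On the restriction formula}, arXiv:2101.08120.

\bibitem[OT87]{OT87}
T.~Ohsawa and K.~Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem[PT18]{PT18}
M.~P\u{a}un and S.~Takayama, \emph{Positivity of twisted relative pluricanonical bundles and their direct images}, J. Algebraic Geom. \textbf{27} (2018), 211--272.

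\bibitem[Rau15]{Rau15}
H.~Raufi, \emph{Singular hermitian metrics on holomorphic vector bundles}, Ark. Mat. \textbf{53} (2015), 359--382.

\bibitem[Xia22]{Xia22}
M.~Xia, \emph{Analytic Bertini theorem}, Math. Z. \textbf{302} (2022), 1171--1176.

\bibitem[Xia26a]{Xia26a}
M.~Xia, \emph{Analytic Bertini theorem II --- The local case}, arXiv:2607.25230.

\bibitem[Xia26b]{Xia26b}
M.~Xia, \emph{Singularities in global pluripotential theory}, arXiv:2611.33697.

\end{thebibliography}

\end{document}
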